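\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=1.25in,right=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Classification of the parameters of 3-isoregular graphs of Latin square type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cameron, Goethals and Seidel showed in 1978 that a primitive strongly regular graph with strongly regular subconstituents is a Smith graph or has Latin square or negative Latin square parameters, and they conjectured which parameters occur in the second case. We prove their conjecture for graphs whose subconstituents are strongly regular at every vertex, in particular for 3-isoregular graphs, and we obtain a stronger conclusion. Apart from Smith graphs, grids and their complements, such a graph has the parameters of a binary affine polar graph or its complement, so its order is a power of $4$. The proof refines the positivity test for skein theories into an integrality test.
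\end{abstract}

\maketitle

\section{Introduction}

Regularity is the combinatorial counterpart of symmetry. A finite graph is called \emph{$t$-isoregular} if the number of common neighbours of a set of at most $t$ vertices depends only on the subgraph induced on that set. For $t=2$ these are the strongly regular graphs. For $t=5$ they were classified by Cameron and Buczak \cite{Cam80,Buc80}.

The case $t=3$ was studied by Cameron, Goethals and Seidel \cite{CGS78}, following Smith's work on rank 3 groups \cite{Smi75}. In a 3-isoregular graph both subconstituents of each vertex are strongly regular. They proved that a primitive strongly regular graph with one such vertex is a \emph{Smith graph}, meaning that a Krein condition holds with equality, or has Latin square or negative Latin square parameters. The second alternative leaves two free parameters. They conjectured that, up to complements and apart from grids and Smith graphs, only
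\begin{equation}\label{Equ:family}
(v,k,\lambda,\mu)=(4h^2,\ 2h^2-h,\ h^2-h,\ h^2-h),\qquad h\in\Z,
\end{equation}
can occur. See \cite{BIK23,BVM22} for recent accounts and \cite{BIK89} for examples that are not rank 3 graphs.

The same graphs appear in knot theory. Jones introduced spin models as a source of link invariants \cite{Jon89}. Jaeger proved that the spin models for the Kauffman polynomial come from the formally self-dual strongly regular graphs with strongly regular subconstituents, and he found the model on the Higman--Sims graph \cite{Jae92}. This model was examined further by de la Harpe \cite{dlH94} and Kuperberg \cite{Kup97}. Edge extended the correspondence to singly generated Yang--Baxter planar algebras \cite{Edg}. These results translate the existence of spin models into the existence of graphs. As far as we know, the possible parameters have remained undetermined.

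Our approach comes from the skein theoretic classification of planar algebras \cite{JonPA,BJ00,Liu,LL}, and specifically from Jones, Liu and Ren \cite{JLR}. They first use relations in small box spaces to place an unknown planar algebra in a family with two parameters $(q,r)$. They then map the Hecke algebra into it and compute the traces of the one-row and one-column idempotents. Positivity of these traces forces $r=q^N$.

We take the same two steps for a graph, with the Birman--Murakami--Wenzl algebra in place of the Hecke algebra. Positivity alone is not enough here, since it holds along infinitely many curves $r=q^N$ \cite{Wen90}. The new step is to compute the trace of the one-column idempotent while the spins on the two outer regions are held fixed. This trace is the rank of a projection, hence an integer, and it has a product formula whose denominators rule out almost all parameters.

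\begin{theorem}[Main Theorem]\label{Thm:main}
Let $\Gamma$ be a primitive strongly regular graph with Latin square or negative Latin square parameters. Suppose that both subconstituents of every vertex are strongly regular. Then $\Gamma$ or its complement is one of the following:
\begin{enumerate}
\item the $n\times n$ grid, $n\geq3$;
\item a graph with parameters \eqref{Equ:family}, where $|h|\geq 2$ is a power of $2$;
\item a triangle-free Smith graph with parameters $\big(s^2(s+3)^2,\ s(s^2+3s+1),\ 0,\ s(s+1)\big)$, $s\geq2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cor:isoregular}
A primitive 3-isoregular graph which is not a Smith graph is, up to complement, as in (1) or (2). Every parameter set in (1) and (2) belongs to a 3-isoregular graph.
\end{corollary}

\begin{corollary}\label{Cor:spin}
A primitive strongly regular graph which carries a spin model for the Kauffman polynomial is the pentagon or, up to complement, is as in (1), (2) or (3).
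\end{corollary}

The restriction to powers of $2$ goes beyond the conjecture. On the other hand, \cite{CGS78} assumes strongly regular subconstituents at one vertex only, while our proof uses every vertex, so the one-vertex form of the conjecture is not settled here. We also do not decide which Smith graphs exist. In (3) the case $s=2$ is the Higman--Sims graph.

The paper is organized as follows. In \S\ref{Sec:Pre}, we recall strongly regular graphs and Kauffman's skein relations. In \S\ref{Sec:generic}, we treat the generic case, where the graph and its complement have different valencies. We derive the skein relations (Proposition \ref{Prop:relations}) and a recursion for the one-column idempotents (Proposition \ref{Prop:recursion}). In \S\ref{Sec:reduced}, we treat the case of equal valencies. In \S\ref{Sec:Int}, we prove the rank formula (Theorem \ref{Thm:rank}) and complete the classification.

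\section{Preliminaries}\label{Sec:Pre}

We refer to \cite{BVM22} for the standard facts about strongly regular graphs used below. No results on planar algebras are needed in the proofs.

\subsection{Strongly regular graphs}

Let $\Gamma$ be a strongly regular graph on a set $X$, with parameters $(v,k,\lambda,\mu)$. We write $A$ for its adjacency matrix, $J$ for the all-one matrix, $\bar A=J-I-A$, and $\ell=v-1-k$. The span of $I,A,\bar A$ is a commutative algebra, the \emph{Bose--Mesner algebra}. The graph is \emph{primitive} if it and its complement are connected. Then $0<\mu<k$, and on the functions of sum zero $A$ has one positive eigenvalue and one eigenvalue less than $-1$.

The \emph{subconstituents} at $x\in X$ are the graphs induced on the neighbours of $x$ and on the non-neighbours of $x$ other than $x$. We count complete and edgeless subconstituents as strongly regular. A strongly regular subconstituent has at most two eigenvalues on the functions of sum zero. By inclusion and exclusion, all subconstituents of a 3-isoregular graph are strongly regular.

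\begin{definition}
The graph $\Gamma$ is of \emph{Latin square type} if
\[
v=n^2,\qquad k=g(n-1),\qquad \lambda=n+g^2-3g,\qquad \mu=g(g-1)
\]
for integers $n,g$ of the same sign. Positive $n,g$ give the Latin square parameters, and negative $n,g$ give the negative Latin square parameters.
\end{definition}

\begin{notation}
For a graph of Latin square type, put
\[
a=g-1,\qquad b=n-g,\qquad\text{so that}\quad n=a+b+1 .
\]
Then $k=(a+1)(n-1)$ and $\ell=(b+1)(n-1)$. On the functions of sum zero, $A$ has the eigenvalue $b$ with multiplicity $k$ and the eigenvalue $-g=-1-a$ with multiplicity $\ell$. We denote these eigenspaces by $V_1$ and $V_2$.
\end{notation}

Passing to the complement interchanges $a$ and $b$. If $\Gamma$ is primitive, then
\begin{equation}\label{Equ:primitive}
a,b\geq1\quad\text{or}\quad a,b\leq-2,\qquad\text{and hence}\quad |n|\geq3 .
\end{equation}

We call a primitive strongly regular graph a \emph{Smith graph} if one of its Krein parameters $q_{11}^1$, $q_{22}^2$ vanishes. This class is closed under complements. It contains the pentagon and every graph with the parameters in Theorem \ref{Thm:main}(3).

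\begin{theorem}[Cameron, Goethals, Seidel \cite{CGS78}]\label{Thm:CGS}
If both subconstituents at some vertex of a primitive strongly regular graph are strongly regular, then the graph is a Smith graph or is of Latin square type.
\end{theorem}

The next result is used only for Corollary \ref{Cor:spin}.

\begin{theorem}[Jaeger \cite{Jae92}]\label{Thm:Jaeger}
A primitive strongly regular graph which carries a spin model for the Kauffman polynomial is formally self-dual, and all its subconstituents are strongly regular.
\end{theorem}

A formally self-dual strongly regular graph is of Latin square type or is a \emph{conference graph}, that is, has parameters $(4\mu+1,2\mu,\mu-1,\mu)$.

\subsection{Kauffman's skein relations}

For $q\geq1$ put
\[
z=q-q^{-1},\qquad [x]=\frac{q^x-q^{-x}}{q-q^{-1}},\qquad \{x\}=q^x+q^{-x},
\]
with $[x]=x$ when $q=1$. We will use the identities
\begin{equation}\label{Equ:qnumbers}
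[x]\{y\}=[x+y]+[x-y],\qquad q^y[x]-q^x[y]=[x-y].
\end{equation}

The Birman--Murakami--Wenzl algebra \cite{BW89,Mur87} has generators $\sigma_i$ (crossings) and $e_i$ (cup-caps). Generators whose indices differ by at least $2$ commute. If $(\sigma,e)$ and $(\tau,e')$ are pairs of generators with consecutive indices, in either order, then
\begin{align}
&\sigma-\sigma^{-1}=z(1-e),\qquad \sigma e=e\sigma=r^{-1}e, \label{Equ:K1}\\
&\sigma\tau e=e'e,\qquad e\tau\sigma=ee',\qquad ee'e=e, \label{Equ:K2}\\
&\sigma\tau\sigma=\tau\sigma\tau. \label{Equ:K3}
\end{align}
These are the only relations we need, and we will verify them directly.

\section{Generic case}\label{Sec:generic}

In this section $\Gamma$ satisfies the hypotheses of Theorem \ref{Thm:main}, and $k\neq\ell$. Equivalently, $a\neq b$.

\subsection{Generators}

Since $ab>0$ and $(a-b)^2\geq1$, there is a unique $q\geq1$ with
\begin{equation}\label{Equ:q}
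t:=q^2+q^{-2}=\frac{a^2+b^2-1}{ab},\qquad\text{equivalently}\qquad [2]^2=\frac{n(n-2)}{ab}.
\end{equation}
Put $r=bq-aq^{-1}$. By \eqref{Equ:q},
\begin{equation}\label{Equ:r}
r^{-1}=bq^{-1}-aq,\qquad r-r^{-1}=z(n-1).
\end{equation}
Passing to the complement fixes $q$ and replaces $r$ by $-r^{-1}$.

Following Jaeger, we consider the symmetric matrices
\[
W_+=r^{-1}I-q^{-1}A+q\bar A,\qquad W_-=rI-qA+q^{-1}\bar A .
\]
Their entries are reciprocal to each other.

\begin{lemma}\label{Lem:W}
On the constants, on $V_1$ and on $V_2$, the matrix $W_-$ has the eigenvalues $nr^{-1}$, $-nq^{-1}$, $nq$ respectively, and $W_+$ has the eigenvalues $nr$, $-nq$, $nq^{-1}$.
\end{lemma}

\begin{proof}
On $V_1$ we get $r-qb-q^{-1}(1+b)=-nq^{-1}$. On $V_2$ we get $r+q(1+a)+q^{-1}a=nq$. On the constants we get
\[
r+(n-1)\big(q^{-1}(b+1)-q(a+1)\big)=r+(n-1)(r^{-1}-z)=nr^{-1}.
\]
Replacing $(q,r)$ by $(q^{-1},r^{-1})$ gives the statement for $W_+$.
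\end{proof}

Fix $x\in X$. Let $\delta$ be its indicator function and $\one$ the constant function $1$. We define four real symmetric operators on $\mathbb{R}^X$:
\[
D=\operatorname{diag}\big(W_+(x,\cdot)\big),\qquad R=\tfrac1nW_-,\qquad e_D=n\,\delta\delta^{T},\qquad e_R=\tfrac1nJ .
\]
By Lemma \ref{Lem:W}, $R^{-1}=\frac1nW_+$. Therefore
\begin{equation}\label{Equ:basic}
D\delta=r^{-1}\delta,\qquad R\one=r^{-1}\one,\qquad D\one=nR^{-1}\delta,\qquad D^{-1}\one=nR\delta .
\end{equation}

\subsection{Relations in 3-boxes}

The results of this subsection are essentially due to \cite{CGS78,Jae92}. We include proofs in the normalization that we need.

Let $U$ be the span of $\delta$, $A\delta$ and $\one$. It is invariant under the Bose--Mesner algebra and under multiplication by $A\delta$, and so is $U^\perp$. Let $P$ be the restriction to $U^\perp$ of multiplication by $A\delta$, and let $E$ be the restriction to $U^\perp$ of the orthogonal projection onto $V_1$. On $U^\perp$ we have
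\begin{equation}\label{Equ:PE}
A=nE-g,\qquad D=q-[2]P,\qquad R=q-[2]E .
\end{equation}

\begin{lemma}\label{Lem:angle}
We have $PEP-EPE=[2]^{-2}(P-E)$.
\end{lemma}

\begin{proof}
Under two orthogonal projections, $U^\perp$ splits into invariant lines and planes. On each plane $P$ and $E$ have rank one, with $PEP=cP$ and $EPE=cE$ for some $c\in(0,1)$. Let $n_{ij}$ be the number of lines on which $P=i$ and $E=j$. Both $P$ and $E$ have rank $k-1$, and $1-P$ has rank $\ell-1$. Hence
\[
n_{10}=n_{01},\qquad n_{00}-n_{11}=\ell-k\neq0 .
\]

There is at least one plane. Otherwise $A$ preserves the functions of sum zero supported on the neighbours of $x$. Then each non-neighbour of $x$ is adjacent to all or none of the neighbours of $x$, contradicting $0<\mu<k$.

By \eqref{Equ:PE} and the hypothesis on the subconstituents, the compressions of $E$ to the ranges of $P$ and of $1-P$ each have at most two eigenvalues. A plane contributes $c$ to the first and $1-c$ to the second. If $n_{11}>0$, the first compression also has the eigenvalue $1$, so $n_{10}=0$ and all planes have the same $c$. If $n_{00}>0$, the second also has the eigenvalue $0$, so $n_{01}=0$ and all planes have the same $c$. One of these cases occurs. Thus $n_{10}=n_{01}=0$ and $PEP-EPE=c(P-E)$.

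It remains to find $c$. Let $A_x$ be the adjacency matrix of the first subconstituent, a graph of valency $\lambda$ on $k$ vertices. On the functions of sum zero its eigenvalues lie in $\{b,\theta\}$, where $\theta=nc-g$. Computing the trace of $(A_x-b)(A_x-\theta)$ in two ways gives
\[
k\lambda+kb\theta=(\lambda-b)(\lambda-\theta),\qquad\text{that is,}\qquad \theta\,(kb+\lambda-b)=\lambda(\lambda-b-k).
\]
Here $kb+\lambda-b=g(n-2)(b+1)$, which is nonzero by \eqref{Equ:primitive}, and $\lambda-b-k=-g(b+1)$. So $\theta=-\lambda/(n-2)$ and $nc=\theta+g=ab/(n-2)$. By \eqref{Equ:q}, $c=[2]^{-2}$.
\end{proof}

\begin{proposition}\label{Prop:relations}
For every $x\in X$, the pairs $(D,e_D)$ and $(R,e_R)$ satisfy \eqref{Equ:K1}--\eqref{Equ:K3}, in either order.
\end{proposition}

\begin{proof}
Relation \eqref{Equ:K1} is checked on eigenspaces, using \eqref{Equ:r} and Lemma \ref{Lem:W}. By \eqref{Equ:basic}, $DR\delta=\frac1n\one$ and $RD\one=n\delta$. Hence
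\[
DRe_D=\one\delta^T=e_Re_D,\qquad RDe_R=\delta\one^T=e_De_R .
\]
Together with their transposes and the evident equalities $e_De_Re_D=e_D$ and $e_Re_De_R=e_R$, these give \eqref{Equ:K2}.

On $U^\perp$, equation \eqref{Equ:PE} and Lemma \ref{Lem:angle} give
\[
DRD-RDR=[2](P-E)-[2]^3(PEP-EPE)=0 .
\]
The space $U$ is spanned by $\delta$, $\one$ and $D\one$. Both $DRD$ and $RDR$ send $\delta$ to $\frac1nr^{-1}\one$ and $\one$ to $nr^{-1}\delta$. Finally $RDR(D\one)=nRD\delta=r^{-1}D^{-1}\one$, while $D^2=1+zD-zr^{-1}e_D$ gives
\[
DRD(D\one)=DR\big(\one+zD\one-zr^{-1}n\delta\big)=r^{-1}(D+ze_D-z)\one=r^{-1}D^{-1}\one .\qedhere
\]
\end{proof}

\subsection{Relations in $m$-boxes}

Consider real functions of $(x_0,x_1,\dots,x_j)\in X^{j+1}$. For $1\leq i\leq j$ we define:
\begin{itemize}
\item $\sigma_{2i-1}$ is multiplication by $W_+(x_{i-1},x_i)$;
\item $e_{2i-1}$ is multiplication by $n$ times the indicator function of $x_{i-1}=x_i$;
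\item $\sigma_{2i}$ and $e_{2i}$ are $R$ and $e_R$ acting in the variable $x_i$.
\end{itemize}
These are symmetric operators, and the definitions are compatible with adding variables on the right. In the spin planar algebra \cite{JonPA}, the $x_i$ label the shaded regions from left to right.

Operators whose indices differ by at least $2$ commute. If all variables except $x_i$ are fixed, then $\sigma_{2i-1}$ and $\sigma_{2i+1}$ become the operators $D$ for the vertices $x_{i-1}$ and $x_{i+1}$. So \eqref{Equ:K1}--\eqref{Equ:K3} hold by Proposition \ref{Prop:relations}. This is where we need the hypothesis at every vertex.

\begin{notation}
Put $\varepsilon=-q^{-1}$. Let $f_m$ be the orthogonal projection onto the common $\varepsilon$-eigenspace of $\sigma_1,\dots,\sigma_{m-1}$, with $f_1=1$. We say that $(q,r)$ is \emph{regular} if $1+rq^{1-2m}\neq0$ for all $m\geq0$. This holds whenever $r>0$. For regular $(q,r)$ put
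\[
\alpha_m=\frac{q^m}{[m+1]},\qquad \beta_m=-\frac{[m]}{[m+1]},\qquad \kappa_m=\frac{z}{1+rq^{1-2m}},\qquad y_m=\alpha_m+\beta_m(\sigma_m+\kappa_me_m).
\]
\end{notation}

The following is the known recursion for the antisymmetrizer of the Birman--Murakami--Wenzl algebra, see \cite{HS99}. We give a proof that covers our values of the parameters.

\begin{proposition}\label{Prop:recursion}
If $(q,r)$ is regular, then $f_{m+1}=f_my_mf_m$ for all $m\geq1$.
\end{proposition}

\begin{proof}
Regularity gives $r^{-1}\neq\varepsilon$, so $e_if_m=0$ for $i<m$ by \eqref{Equ:K1}. We also note that
\[
\alpha_m+\varepsilon\beta_m=1,\qquad \varepsilon^2=1+z\varepsilon,\qquad zn=(q-r^{-1})(1+rq^{-1}).
\]
For $m=1$, the operator $y_1$ equals $1$ where $x_0$ and $x_1$ are adjacent. It equals $\alpha_1+q\beta_1=0$ where they are distinct and non-adjacent, and $(q-r^{-1}-n\kappa_1)/[2]=0$ where they are equal. So $y_1=f_2$.

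Let $m\geq2$ and $F=f_my_mf_m$. The operator $F$ is symmetric, is the identity on the range of $f_{m+1}$, and has range inside that of $f_m$. It therefore suffices to prove $\sigma_mF=\varepsilon F$. Since $f_{m-1}$ commutes with $\sigma_m$ and $e_m$, induction gives $F=f_{m-1}w$ with $w=y_{m-1}y_mf_m$. We show that $\sigma_mw=\varepsilon w$.

Write $f=f_m$, $(\sigma,e)=(\sigma_{m-1},e_{m-1})$ and $(\tau,e')=(\sigma_m,e_m)$. Let $\alpha,\beta,\kappa$ be the constants with index $m-1$, and $\alpha',\beta',\kappa'$ those with index $m$. We have $\sigma f=\varepsilon f$ and $ef=0$, and \eqref{Equ:K2} gives $e\tau f=ee'\sigma^{-1}f=-q\,ee'f$. Also
\[
\kappa'-q=\varepsilon\,\frac{1+rq^{3-2m}}{1+rq^{1-2m}},\qquad\text{so}\qquad \kappa(\kappa'-q)=\varepsilon\kappa' ,
\]
and $\alpha\beta'=\varepsilon\alpha'$. Expanding $w$, we obtain
\[
w=\alpha'(f+\varepsilon\,\tau f)+\beta\beta'\,\sigma\tau f+\alpha\beta'\kappa'\,e'f+\beta\beta'\kappa'\,(\sigma e'f+\varepsilon\,ee'f).
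\]
By \eqref{Equ:K1}--\eqref{Equ:K3},
\begin{gather*}
\tau^2f=f+z\,\tau f-zr^{-1}e'f,\qquad \tau\sigma\tau f=\varepsilon\,\sigma\tau f,\qquad \tau e'f=r^{-1}e'f,\\
\tau\sigma e'f=ee'f,\qquad \tau ee'f=\sigma^{-1}e'f=\sigma e'f-z\,e'f+z\,ee'f .
\end{gather*}
Using $\varepsilon^2=1+z\varepsilon$, all terms of $(\tau-\varepsilon)w$ cancel except the multiples of $e'f$:
\[
(\tau-\varepsilon)w=\beta'\Big(\kappa'\big(\alpha(r^{-1}-\varepsilon)-z\varepsilon\beta\big)-zr^{-1}\alpha\Big)e'f .
\]
Finally,
\[
\alpha(r^{-1}-\varepsilon)-z\varepsilon\beta=\frac{q^{m-1}r^{-1}+q^{-m}}{[m]}=\alpha r^{-1}(1+rq^{1-2m}).
\]
So the coefficient of $e'f$ is zero.
\end{proof}

\section{Reduced case}\label{Sec:reduced}

If $\Gamma$ is of Latin square type and $k=\ell$, then $n=2g-1$ and $\Gamma$ is a conference graph. This case is elementary and well known.

\begin{proposition}\label{Prop:conference}
A conference graph with a strongly regular first subconstituent is the pentagon or the $3\times3$ grid.
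\end{proposition}

\begin{proof}
If $\mu=1$, the graph is the pentagon. Let $\mu\geq2$. The subconstituent has parameters $(2\mu,\mu-1,\lambda_1,\mu_1)$, and these satisfy $(\mu-1)(\mu-2-\lambda_1)=\mu\mu_1$. So $\mu$ divides $\mu-2-\lambda_1$, which lies between $0$ and $\mu-2$. Hence $\lambda_1=\mu-2$, and the subconstituent is a disjoint union of two cliques of size $\mu$.

The graph therefore has a clique of size $\mu+1$. The Delsarte--Hoffman bound for cliques gives $\mu+1\leq\sqrt{4\mu+1}$, so $\mu=2$. The only graph with parameters $(9,4,1,2)$ is the $3\times3$ grid.
\end{proof}

\section{Integrality}\label{Sec:Int}

We return to the assumptions of \S\ref{Sec:generic}. The projection $f_{2j}$ acts on functions of $x_0,\dots,x_j$, and it preserves the subspace on which the outer variables have given values $x_0=x$ and $x_j=y$. Let $T_{2j}(x,y)$ be its rank on this subspace. Then $T_{2j}$ is an $X\times X$ matrix of non-negative integers. For example, $T_2=A$ when $(q,r)$ is regular. Matrices of this kind are familiar from the study of module categories \cite{EK95}. What matters here is that they can be computed in closed form.

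\subsection{The rank formula}

Suppose that $(q,r)$ is regular. If $q>1$, choose $h\in\mathbb{C}$ with $r=q^{2h-1}$. If $q=1$, then $r=b-a=1$, and we put $h=b=n/2$. In both cases \eqref{Equ:r} gives
\begin{equation}\label{Equ:nh}
n=1+[2h-1]=[h]\{h-1\},\qquad a=\frac{[2h-2]}{[2]},\qquad b=\frac{[2h]}{[2]} .
\end{equation}
Moreover $1+rq^{1-2m}=q^{h-m}\{h-m\}$, so $\{h-m\}\neq0$ for all $m\geq0$.

\begin{theorem}\label{Thm:rank}
Suppose that $(q,r)$ is regular. Then $T_{2j}$ lies in the Bose--Mesner algebra, and its eigenvalues on $V_1$ and $V_2$ are
\[
G_j=\prod_{i=1}^{j}\frac{[2h-2i+2]}{[2i]}\qquad\text{and}\qquad H_j=(-1)^j\,\frac{\{h-2j\}}{\{h\}}\,G_j .
\]
\end{theorem}

\begin{proof}
For any $m\geq1$ let $j=\lfloor m/2\rfloor$, and regard $f_m$ as a matrix indexed by $X^{j+1}$. Let $T_m(x,y)$ be the sum of its diagonal entries at the points with $x_0=x$ and $x_j=y$. For even $m$ this is the rank defined above, and $T_1=I$.

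First let $m=2j-1$. Then $y_m$ is multiplication by $B_m(x_{j-1},x_j)$, where
\[
B_m=\alpha_mJ+\beta_m(W_++n\kappa_mI).
\]
Both $f_m$ and $y_m$ preserve the subspace on which $x_0=x$ and $x_j=y$. On this subspace the trace of $f_my_mf_m$ equals the trace of $f_my_m$. Since $f_m$ does not involve $x_j$, Proposition \ref{Prop:recursion} gives
\begin{equation}\label{Equ:odd}
T_{m+1}=T_mB_m\qquad(m\text{ odd}).
\end{equation}

Next let $m=2j$. Then $f_m$ commutes with the projection onto the subspace where $x_j=y$. The diagonal entries of $R$ and $e_R$ are $r/n$ and $1/n$, so the compression of $y_m$ to this subspace is a scalar. Hence
\begin{equation}\label{Equ:even}
T_{m+1}=\frac{s_m}{n}\,T_m\qquad(m\text{ even}),\qquad\text{where}\quad s_m=\alpha_mn+\beta_m(r+\kappa_m).
\end{equation}
We put $T_0=I$. Since $s_0=n$, equation \eqref{Equ:even} then holds for $m=0$ as well. By \eqref{Equ:odd} and \eqref{Equ:even}, every $T_m$ lies in the Bose--Mesner algebra.

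We now evaluate the factors. By \eqref{Equ:qnumbers} and \eqref{Equ:nh}, $q^mn-[m]r=q^m+[2h-1-m]$. Also $[m]\kappa_m=(q^{2m-h}-q^{-h})/\{h-m\}$. Therefore
\[
[m+1]\{h-m\}\,s_m=\{h\}+[2h-1-m]\{h-m\}=[3h-2m-1]+[h+1],
\]
which gives
\[
s_m=\frac{[2h-m]}{[m+1]}\cdot\frac{\{h-m-1\}}{\{h-m\}} .
\]
By Lemma \ref{Lem:W}, the eigenvalues of $\frac1nB_m$ on $V_1$ and $V_2$ are
\[
\beta_m(\kappa_m-q)=\frac{[m]}{[m+1]}\cdot\frac{\{h-m+1\}}{\{h-m\}},\qquad
\beta_m(\kappa_m+q^{-1})=-\frac{[m]}{[m+1]}\cdot\frac{\{h-m-1\}}{\{h-m\}} .
\]
So $T_{2j}=T_{2j-2}\cdot\frac{s_{2j-2}}{n}B_{2j-1}$, and the last factor has the eigenvalues
\[
\frac{[2h-2j+2]}{[2j]}\quad\text{on }V_1,\qquad -\frac{[2h-2j+2]}{[2j]}\cdot\frac{\{h-2j\}}{\{h-2j+2\}}\quad\text{on }V_2 .
\]
The theorem follows by induction on $j$.
\end{proof}

\begin{corollary}\label{Cor:integers}
Suppose that $(q,r)$ is regular. Then $G_j$ and $d_j=(G_j-H_j)/n$ are integers for all $j\geq1$. Moreover,
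\begin{align}
[j]\{h-1\}\,d_j&=\{h-j\}\prod_{i=1}^{j-1}\frac{[2h-2i]}{[2i]}\qquad(j\text{ odd}),\label{Equ:dodd}\\
t\,d_2&=(t-2)\,[h-1]\,\frac{[h-2]}{[2]} .\label{Equ:d2}
\end{align}
\end{corollary}

\begin{proof}
Write $T_{2j}=u_0I+u_1A+u_2\bar A$. The $u_i$ are ranks, hence integers. We have $G_j=u_0+u_1b-u_2(1+b)$ and $H_j=u_0-u_1(1+a)+u_2a$. So $G_j\in\Z$ and $d_j=u_1-u_2\in\Z$.

The two formulas follow from Theorem \ref{Thm:rank}, using $n=[h]\{h-1\}$, $[2x]=[x]\{x\}$, $z^2=t-2$, and
\[
\{h\}+\{h-2j\}=\{j\}\{h-j\},\qquad \{h\}-\{h-4\}=z^2[2][h-2].\qedhere
\]
\end{proof}

\subsection{Classification}

The first lemma plays the part of the positivity theorem of \cite{JLR}.

\begin{lemma}\label{Lem:h}
Replace $\Gamma$ by its complement if necessary, so that $r>0$. Then $h$ can be taken to be an integer with $|h|\geq2$, and $t$ is an integer.
\end{lemma}

\begin{proof}
If $q=1$, then $h=b\in\Z$ and $t=2$.

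Let $q>1$. We claim that $r=\pm q^N$ with $N$ odd. This statement is unchanged by $r\mapsto-r^{-1}$, and $|r|\neq1$ by \eqref{Equ:r}, so for its proof we may assume $|r|>1$. It is clear if $(q,r)$ is not regular. Otherwise Corollary \ref{Cor:integers} applies, and the integer $G_j$ is obtained from $G_{j-1}$ by multiplying by
\[
\frac{rq^{3-2j}-r^{-1}q^{2j-3}}{q^{2j}-q^{-2j}} .
\]
As $j\to\infty$ this factor tends to $-r^{-1}q^{-3}$, which has absolute value less than $1$. Nonzero integers cannot tend to $0$, so some factor vanishes. Then $r=\pm q^{2j-3}$, proving the claim. Thus for $r>0$ we have $r=q^{2h-1}$ with $h\in\Z$.

For every $q\geq 1$, the values $h=1,0,-1$ give $b=1,0,-1$ and $a=0,-1,-t$ respectively, all excluded by \eqref{Equ:primitive}. So $|h|\geq2$. Then $n-1=[2h-1]$ is, up to sign, a monic polynomial in $t$ of positive degree with integer coefficients. Since $t$ is rational by \eqref{Equ:q}, it is an integer.
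\end{proof}

From now on $r>0$, so $(q,r)$ is regular, and $h,t\in\Z$.

\begin{lemma}\label{Lem:oddprime}
No odd prime divides $h$.
\end{lemma}

\begin{proof}
Suppose that the odd prime $p$ divides $h$. Since $q^4-tq^2+1=0$, the ring $\mathcal{O}=\Z[q,q^{-1}]$ consists of algebraic integers. The number $[p]$ is an integer polynomial in $t$, so it is an integer, and $[p]\geq p\geq3$. Let $\Phi(u)=1+u+\dots+u^{p-1}$, so that $\Phi(q^2)=q^{p-1}[p]$. We reduce \eqref{Equ:dodd}, with $j=p$, modulo $[p]\mathcal{O}$.

The left side is congruent to $0$. Since $q^{2p}\equiv1$, we have
\[
\{h-p\}=q^{p-h}\big(q^{2(h-p)}+1\big)\equiv2q^{p-h}.
\]
The product on the right side is $C(q^2)$, where
\[
C(u)=\prod_{i=1}^{p-1}\frac{u^{h-i}-u^{i-h}}{u^i-u^{-i}} .
\]
This is a Gaussian binomial coefficient, so it lies in $\Z[u,u^{-1}]$ for either sign of $h$. At a primitive $p$th root of unity each of its $p-1$ factors equals $-1$, so $C$ takes the value $1$ there. Hence $\Phi$ divides $C-1$ in $\Z[u,u^{-1}]$, and $C(q^2)\equiv1$.

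We conclude that $2\in[p]\mathcal{O}$. Then the rational number $2/[p]$ is an algebraic integer, contradicting $[p]\geq3$.
\end{proof}

\begin{lemma}\label{Lem:four}
If $q>1$, then $4$ does not divide $h$.
\end{lemma}

\begin{proof}
Suppose that $4$ divides $h$. Then $[h-1]$ and $[h-2]/[2]$ are integer polynomials in $t$. Their constant terms are found by substituting $e^{\pi i/4}$ for $q$, and both are $\pm1$. Reducing \eqref{Equ:d2} modulo $t$ shows that $t$ divides $2$. But $t\geq3$, since $q>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
If $k=\ell$, then $\Gamma$ is the $3\times3$ grid by Proposition \ref{Prop:conference}. Let $k\neq\ell$, and pass to the complement if necessary so that $r>0$. By Lemmas \ref{Lem:h} and \ref{Lem:oddprime}, $|h|\geq2$ is a power of $2$.

Case 1: $q=1$. Then $g=h$ and $n=2h$ by \eqref{Equ:nh}. These are the parameters \eqref{Equ:family}, so we are in case (2).

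Case 2: $q>1$. Then $t\geq3$, and $h=\pm2$ by Lemma \ref{Lem:four}.

If $h=2$, then $a=1$ and $b=t$. So $g=2$ and $n=t+2\geq5$, and $\Gamma$ has the parameters of the $n\times n$ grid. For $n\neq4$ the grid is the only graph with these parameters \cite{Shr59}. This is case (1).

If $h=-2$, then $a=1-t^2$ and $b=-t$. Put $s=t-1\geq2$. The complement has $g=-s$ and $n=-s(s+3)$, which gives the parameters in case (3).
\end{proof}

\begin{proof}[Proof of Corollaries \ref{Cor:isoregular} and \ref{Cor:spin}]
The first statement of Corollary \ref{Cor:isoregular} follows from Theorems \ref{Thm:CGS} and \ref{Thm:main}. Corollary \ref{Cor:spin} follows from Theorem \ref{Thm:Jaeger}, Proposition \ref{Prop:conference} and Theorem \ref{Thm:main}.

The examples are classical. Grids are 3-isoregular. For $h=\pm2^{i-1}$ with $i\geq2$, take a non-degenerate quadratic form $Q$ of type $\pm$ on $\mathbb{F}_2^{2i}$, and join $x$ to $y$ when $Q(x+y)=1$. This graph is the complement of a binary affine polar graph and has parameters \eqref{Equ:family}. Any three distinct points of $\mathbb{F}_2^{2i}$ are affinely independent. So by Witt's theorem, every isomorphism between induced subgraphs on at most three vertices extends to an automorphism, and the graph is 3-isoregular.
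\end{proof}

\begin{example}
Take $t=3$ and $h=4$. Then $\Gamma$ would have parameters $(900,261,84,72)$, with subconstituents $(261,84,39,21)$ and $(638,189,60,54)$. All three parameter sets have integral eigenvalues and multiplicities, and $r=q^7$ lies on one of the curves where positivity holds. However, $G_2=56$ and $H_2=16$, so two ranks would differ by $d_2=4/3$.

Take $q=1$ and $h=10$. The parameters $(400,190,90,90)$ are allowed by the conjecture, and the subconstituents $(190,90,45,40)$ and $(209,100,45,50)$ again have integral eigenvalues and multiplicities. Here $d_5=\frac15\binom94=\frac{126}{5}$, so there is no such 3-isoregular graph.
\end{example}

\end{document}
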